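\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lie}{\mathfrak{l}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
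\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stand}[thm]{Standing Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Closed formulas and spectral rigidity]{Closed formulas and spectral rigidity for homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Laplace-Beltrami spectrum of every compact positive homogeneous $3$-$(\alpha,\delta)$-Sasaki manifold in closed form, with multiplicities and eigenfunctions. A single formula, free of branching rules and cancellations, covers the orthogonal groups and the five exceptional groups. For the latter the spectrum was not known.

In the second part we prove that each of these manifolds is determined up to isometry by its spectrum on functions among \emph{all} compact $3$-$(\alpha,\delta)$-Sasaki manifolds, homogeneous or not. In particular, one can hear whether a $3$-Sasaki manifold is homogeneous. For all but countably many ratios $\delta/\alpha$, the parameters themselves can be heard among all positive structures. The same method shows that local symmetry is audible among compact quaternionic K\"ahler manifolds.
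\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be the Laplacian on the functions of a closed Riemannian manifold. One would like to write down its spectrum, and one would like to know how much of the manifold the spectrum remembers. For a compact symmetric space the first problem is solved by two theorems. The Cartan-Helgason theorem lists the representations that occur, and Freudenthal's formula gives the eigenvalue on each of them. Agricola and Henkel \cite{AH} carried the second ingredient over to naturally reductive spaces and to canonical variations of normal homogeneous metrics. The first ingredient does not carry over: it turns into a branching problem, which they single out as the main obstacle.

Let us recall their principal class of examples. An almost $3$-contact metric manifold $(M^{4n+3},\varphi_i,\xi_i,\eta_i,g)$ with fundamental forms $\Phi_i$ is \emph{$3$-$(\alpha,\delta)$-Sasaki} \cite{AD} if
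\[
d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\,\eta_j\wedge\eta_k
\]
for all even permutations $(ijk)$, and it is \emph{positive} if $\alpha\delta>0$. For $\alpha=\delta=1$ these are the $3$-Sasaki manifolds. The positive homogeneous ones are the real projective spaces $\mathbb{RP}^{4n+3}$ and one simply connected manifold $G/K$ for each compact simple Lie algebra \cite{BGM,ADS}. The spectrum of the spheres is given in \cite{BLP}. That of the Aloff-Wallach manifold $W^{1,1}$ is expressed in \cite{AH} through an alternating sum of partition functions. The four classical series were then treated by Agricola, Cagliero and Henkel \cite{ACH} with the Littlewood-Richardson rule. The exceptional groups remained open. On the inverse side, the global uniqueness results that we know for these spaces and their relatives compare a homogeneous metric with other homogeneous metrics \cite{AH,BLP,LR}, apart from the case of constant curvature.

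\medskip
This paper has two parts, one for each problem.

The first part provides the missing analogue of the Cartan-Helgason theorem. Let $\theta$ be the highest root, and suppose that $G$ is neither $\SU(N)$ nor $\Sp(N)$. Then exactly one simple root $\gamma$ is not orthogonal to $\theta$, and we put $\theta'=2\theta-\gamma$. We prove in Theorem \ref{thm:spectrum} that the irreducible $G\times\SU(2)$-modules in $L^2(G/K)$, counted with multiplicity, are those with highest weights
\[
\lambda=\mu+(p+\varepsilon)\theta+(q+\varepsilon)\theta',\qquad k=2(p+q+\varepsilon).
\]
Here $\mu$ runs through the spherical weights of the Wolf space below $G/K$, while $p,q\in\N_0$ and $\varepsilon\in\{0,1\}$ are \emph{free}. This gives the whole spectrum for all $\alpha,\delta$. The proof constructs the eigenfunctions as monomials in three vector-valued functions derived from the moment map, and it rests on unique factorization in $\C[G_\C]$. The same idea gives a closed formula for $\SU(N)$, and so for $W^{1,1}$. As an application we obtain the spectrum of the twistor spaces and, for $G\neq \SU(N)$, of all $G$-invariant metrics on $G/K$ (Remark \ref{rem:more}).

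The second part drops homogeneity. Compact $3$-Sasaki manifolds are abundant: already in dimension seven there are infinitely many homotopy types \cite{BGM}. We prove in Theorem \ref{thm:rigidity} that a compact $3$-$(\alpha,\delta)$-Sasaki manifold which is isospectral to a positive homogeneous one is isometric to it. The reason is Proposition \ref{prop:heat}. If $W$ denotes the hyperk\"ahler part of the transversal curvature, then $\int|W|^2$ and $\int|\nabla W|^2$ are spectral invariants within this class. Heat invariants have long been used in this way for constant curvature \cite{Sakai,Tanno}, and Donnelly \cite{Donnelly} detected local symmetry of Einstein manifolds with the help of the spectra on differential forms. In our setting functions suffice, because $W$ has only one cubic invariant. The argument also applies to quaternionic K\"ahler manifolds of either sign. Finally, we combine the two parts to show that the parameters $\alpha,\delta$ can be heard if $\delta/\alpha$ is not algebraic of degree at most three.

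Two limitations should be stated. For the remaining countably many ratios we assume that the two manifolds have the same parameters. And we make no claim about arbitrary Riemannian competitors, since that question contains the open problem of hearing the round sphere.

\section{The spectrum of the homogeneous $3$-$(\alpha,\delta)$-Sasaki manifolds}

\subsection{Wolf spaces and the reduction to a branching problem}

\begin{stand}
In this section $G\neq\SU(2)$ is a compact, simply connected, simple Lie group. We fix a maximal torus and positive roots, with half sum $\rho$ and highest root $\theta$, and normalize $(\theta,\theta)=2$. Fundamental weights $\omega_i$ are numbered as in Bourbaki, and $V_\lambda$ is the irreducible module of highest weight $\lambda$. Let $H\cong\SU(2)$ be the subgroup belonging to $\theta$, let $K$ be the identity component of its centralizer, and put $L=KH$. We write $\g=\kk\oplus\h\oplus\p$ and $\dim\p=4n$.
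\end{stand}

The quotient $G/L$ is a Wolf space \cite{Wolf}, and the dual Coxeter number of $G$ is $n+2$. The fibre of $G/K\to G/L$ is $\SO(3)$, except for $G=\Sp(n+1)$, where $G/K=S^{4n+3}$ and the fibre is $\SU(2)$ \cite{BGM}. Let $g$ be $-\frac{1}{4(n+2)}$ times the Killing form. The positive homogeneous $3$-$(\alpha,\delta)$-Sasaki metrics are \cite[Thm.\,3.1.1]{ADS}
\[
g_{\alpha,\delta}=\tfrac1x\,g|_\p+\tfrac1y\,g|_\h,\qquad x:=2\alpha\delta,\quad y:=\delta^2 .
\]
Let $P_k$ be the space of binary forms of degree $k$, viewed as an $L$-module on which $K$ acts trivially. This requires $k$ to be even unless $G=\Sp(n+1)$. The Casimir operators $C_G$ and $C_H$ of $g$ act on $V_\lambda$ and on $P_k$ by
\[
c(\lambda):=2(\lambda,\lambda+2\rho)\qquad\text{and}\qquad k(k+2).
\]
As $\Delta=x(C_G-C_H)+yC_H$, the Peter-Weyl theorem gives the following statement, which is our starting point.

\begin{prop}[{\cite[Sec.\,2.5]{AH}}]\label{prop:AH}
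The spectrum of $(G/K,g_{\alpha,\delta})$ consists of the numbers
\begin{equation}\label{eq:eta}
\eta(\lambda,k)=2\alpha\delta\,\bigl(c(\lambda)-k(k+2)\bigr)+\delta^2\,k(k+2),
\end{equation}
where the pair $(\lambda,k)$ contributes the multiplicity $(k+1)\cdot\dim V_\lambda\cdot\dim\Hom_L(V_\lambda,P_k)$.
\end{prop}

The case $k=0$ is the Cartan-Helgason theorem \cite[Ch.\,V, Thm.\,4.1]{Helgason}: we have $\dim V_\mu^L\leq1$, and the weights $\mu$ with $V_\mu^L\neq0$ form a free monoid $\Lambda$. Its generators $\mu_1,\dots,\mu_r$ are linearly independent. They are listed in Table \ref{table:weights}, following \cite{Kraemer}.

We say that $G$ is of \emph{fundamental type} if it is $\Spin(N)$ with $N\geq7$ or exceptional. In this case $\theta$ is the fundamental weight dual to a long simple root $\gamma$, and we put $\theta'=2\theta-\gamma$. For $\SU(N)$ the first and the last simple root give two such weights $\theta_+$ and $\theta_-$.

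\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lclll}
\toprule
$G$ & $n$ & $\theta$ & $\theta'$, resp.\ $\theta_\pm$ & generators of $\Lambda$\\
\midrule
$\SU(3)$ & $1$ & $\omega_1+\omega_2$ & $3\omega_2,\ 3\omega_1$ & $\theta$\\
$\SU(N)$, $N\geq4$ & $N-2$ & $\omega_1+\omega_{N-1}$ & $\omega_2+2\omega_{N-1}$, & $\theta,\ \omega_2+\omega_{N-2}$\\
 & & & $2\omega_1+\omega_{N-2}$ & \\
$\Sp(n+1)$ & $n$ & $2\omega_1$ & & $\omega_2$\\
$\Spin(7)$ & $3$ & $(110)$ & $(211)$ & $2\theta,\ (200),\ (111)$\\
$\Spin(8)$ & $4$ & $(1100)$ & $(2110)$ & $2\theta,\ (2000),\ (1,1,1,\pm1)$\\
$\Spin(N)$, $N\geq9$ & $N-4$ & $(1100)$ & $(2110)$ & $2\theta,\ (2000),\ (2220),\ (1111)$\\
$G_2$ & $2$ & $\omega_2$ & $3\omega_1$ & $2\theta,\ 2\omega_1$\\
$F_4$ & $7$ & $\omega_1$ & $\omega_2$ & $2\theta,\ 2\theta',\ 2\omega_3,\ 2\omega_4$\\
$E_6$ & $10$ & $\omega_2$ & $\omega_4$ & $2\theta,\ 2\theta',\ \omega_3+\omega_5,\ \omega_1+\omega_6$\\
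$E_7$ & $16$ & $\omega_1$ & $\omega_3$ & $2\theta,\ 2\theta',\ \omega_4,\ \omega_6$\\
$E_8$ & $28$ & $\omega_8$ & $\omega_7$ & $2\theta,\ 2\theta',\ \omega_6,\ \omega_1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Spherical weights of the Wolf spaces. For $\Spin(N)$ we use the usual orthonormal coordinates, filled up with zeros.}
\label{table:weights}
\end{table}

The following three facts are read off from the table.

\begin{lem}\label{lem:table}
Let $G$ be of fundamental type.
\begin{enumerate}
\item None of $\theta$, $\theta'$, $\theta+\theta'$ lies in the lattice $\Z\Lambda$.
\item The weight $\mu_1:=2\theta$ is one of the generators, and $2\theta'$ is a sum of the other generators, repetitions allowed.
\item If $\theta'-\mu_i$ is dominant, then $G$ is $\Spin(7)$ or $G_2$, and $\theta'-\mu_i$ is the highest weight of the $7$-dimensional representation.
\end{enumerate}
\end{lem}

\subsection{Formulas for the spectrum}
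We state the main result of the first part. Its first two items will be proved separately below.

\begin{thm}\label{thm:spectrum}
The spectrum of $(G/K,g_{\alpha,\delta})$ is obtained as follows. Each parameter tuple in the list below contributes the eigenvalue $\eta(\lambda,k)$ of \eqref{eq:eta} with multiplicity $(k+1)\dim V_\lambda$, and there are no other contributions.
\begin{enumerate}
\item\label{item:fund} If $G$ is of fundamental type, the parameters are $\mu\in\Lambda$, $p,q\in\N_0$, $\varepsilon\in\{0,1\}$, and
\[
\lambda=\mu+(p+\varepsilon)\theta+(q+\varepsilon)\theta',\qquad k=2(p+q+\varepsilon).
\]
\item\label{item:A} If $G=\SU(N)$, the parameters are $\mu\in\Lambda$, $p\in\N_0$, $q\in\Z$, and, with $\pm$ the sign of $q$,
\[
\lambda=\mu+p\,\theta+|q|\,\theta_\pm,\qquad k=2(p+|q|).
\]
\item\label{item:C} If $G=\Sp(n+1)$, the parameters are $\mu\in\Lambda$, $k\in\N_0$, and $\lambda=\mu+\frac k2\theta$. The spectrum of $\mathbb{RP}^{4n+3}$ is the part with $k$ even.
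\end{enumerate}
\end{thm}

Item \eqref{item:C} is the known decomposition of spherical harmonics under $\Sp(n+1)\times\Sp(1)$, see \cite{BLP}. It is listed only for completeness.

\subsection{Covariants}
Let $B$ be the Borel subgroup of $G_\C$ belonging to the positive roots.

\begin{dfn}
A \emph{covariant} of weight $\lambda$ and order $k$ is a regular map $F\colon G_\C\to P_k$ such that
\[
F(bzl)=\lambda(b)^{-1}\;l^{-1}\cdot F(z)\qquad\text{for all } b\in B,\ z\in G_\C,\ l\in L_\C .
\]
The space of these maps is denoted by $\Cov(\lambda,k)$.
\end{dfn}

By the Peter-Weyl theorem, $\Cov(\lambda,k)$ vanishes unless $\lambda$ is dominant. If $\lambda$ is dominant and $v_\lambda$ is a highest weight vector, then
\begin{equation}\label{eq:PW}
\Hom_L(V_\lambda,P_k)\longrightarrow\Cov(\lambda,k),\qquad \psi\longmapsto\bigl(z\mapsto\psi(z^{-1}v_\lambda)\bigr)
\end{equation}
is an isomorphism. The coefficients of a covariant, restricted to $G$, are eigenfunctions on $G/K$ with eigenvalue $\eta(\lambda,k)$. The advantage of this description is that binary forms can be multiplied. A product of covariants is a covariant, and weights and orders add. We fix nonzero functions $f_i\in\Cov(\mu_i,0)$.

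Since $G_\C$ is semisimple and simply connected, $\C[G_\C]$ is a unique factorization domain whose units are the constants \cite{Popov}.

\begin{lem}\label{lem:ufd}
\begin{enumerate}
\item[]
\item Let $c\neq0$ be a regular function on $\{f_1\cdots f_r\neq0\}$ with $c(bzl)=\mu(b)^{-1}c(z)$. Then $\mu\in\Z\Lambda$, and $c$ is a constant multiple of a Laurent monomial in $f_1,\dots,f_r$.
\item The prime factors of a left $B$-eigenfunction in $\C[G_\C]$ are left $B$-eigenfunctions with nonzero dominant weights. In particular, an eigenfunction of fundamental weight is prime.
\item If $G$ is of fundamental type, then $f_1,\dots,f_r$ are prime.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $m$, the function $c\,(f_1\cdots f_r)^m$ is a covariant of order zero. Its weight therefore lies in $\Lambda$. The space of covariants of this weight and order zero is one-dimensional, and it contains a monomial.

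(2) The connected group $B$ permutes the finitely many prime factors up to scalars, so it fixes each of them up to a scalar. The weight of an eigenfunction is dominant, and an eigenfunction of weight zero is constant.

(3) In this case $L_\C$ is connected and semisimple. By the argument in (2), it fixes each prime factor of $f_i$. So these factors are covariants of order zero, and their weights are nonzero elements of $\Lambda$ with sum $\mu_i$. There can be only one of them.
\end{proof}

We identify the $L$-modules $\h_\C\cong P_2\cong\C^3$. In addition to their product $ab\in P_4$, two elements $a,b\in P_2$ then have a bilinear scalar product $a\cdot b$ and a cross product $a\times b$. The latter is a multiple of the Jacobian of the two quadratic forms. Let $\pr\colon\g_\C\to\h_\C$ be the orthogonal projection, and denote root vectors by $e_\beta$. For a simple root $\gamma$ which is not orthogonal to $\theta$, we define
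\[
u(z):=\pr\bigl(\Ad(z^{-1})e_\theta\bigr),\qquad v(z):=u(z)\times\pr\bigl(\Ad(z^{-1})e_{\theta-\gamma}\bigr),\qquad w:=u\times v .
\]
Up to a constant, $u$ is the highest weight component of the $3$-Sasaki moment map. The group $B$ preserves the line $\C e_\theta$, and it acts on $e_{\theta-\gamma}$ with weight $\theta-\gamma$ modulo this line. Hence $u,v,w$ are covariants of order $2$ and of weights $\theta$, $2\theta-\gamma$, $3\theta-\gamma$. They satisfy
\begin{equation}\label{eq:vector}
u\cdot v=0,\qquad w\cdot w=(u\cdot u)(v\cdot v),\qquad u\times w=-(u\cdot u)\,v .
\end{equation}

\subsection{Computation of all covariants}
We begin with $\SU(N)$, where everything is explicit. The case $N=3$ will be used again for the other groups.

\begin{proof}[Proof of \eqref{item:A} in Theorem \ref{thm:spectrum}]
Let $B$ be upper triangular, so that $H$ acts on the coordinates $1$ and $N$. Let $\ell_i(z)\in\C^2$ consist of the entries $1$ and $N$ of the $i$-th column of $z^{-1}$, and let $m_j(z)$ consist of the entries $1$ and $N$ of the $j$-th row of $z$. By means of the symplectic form of $\C^2$ we regard both as linear binary forms. Up to nonzero constants, $\pr(\Ad(z^{-1})E_{ij})=\ell_im_j$. The two choices of $\gamma$ therefore give
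\[
u=\ell_1m_N,\qquad v_+=s_+\,m_N^2,\qquad v_-=s_-\,\ell_1^2,
\]
where $s_+=\det(\ell_1,\ell_2)$ and $s_-=\det(m_{N-1},m_N)$. The weight of $v_\pm$ is $\theta_\pm$. We may take $f_1=\det(\ell_1,m_N)$ and, if $N\geq4$, $f_2=s_+s_-$. If $N=3$, then $s_+s_-$ lies in $\Cov(\theta,0)$ and is proportional to $f_1$.

The functions $s_+$ and $s_-$ have the fundamental weights $\omega_2$ and $\omega_{N-2}$, so they are prime. They are not proportional, because they transform with different characters of $L_\C$. If $N\geq4$, neither of them divides $f_1$, because $\theta-\omega_2$ and $\theta-\omega_{N-2}$ are not dominant.

Fix $j\in\N_0$. For $|q|\leq j$ put $p=j-|q|$ and
\[
b_q:=u^p\,v_\pm^{|q|}=s_\pm^{|q|}\,\ell_1^{\,j-q}m_N^{\,j+q}.
\]
Wherever $f_1s_+s_-\neq0$, these $2j+1$ forms are a basis of $P_{2j}$. Let $0\neq F\in\Cov(\lambda,2j)$ and expand $F=\sum c_qb_q$. By Lemma \ref{lem:ufd}\,(1), each nonzero $c_q$ is a multiple of a Laurent monomial, and $\lambda\in p\theta+|q|\theta_\pm+\Z\Lambda$. Passing to dual weights fixes $\theta$ and $\Z\Lambda$ pointwise and interchanges $\theta_+$ and $\theta_-$. Thus $\lambda-\lambda^*=q(\theta_+-\theta_-)$, which determines $q$. So $F=c_qb_q$ for a single $q$.

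The two coefficients of $\ell_1$ are distinct primes, and so are those of $m_N$. By Gauss's lemma, the coefficients of $\ell_1^{\,j-q}m_N^{\,j+q}$ have no common factor. Hence $c_qs_\pm^{|q|}$ is regular. Each $f_i$ has a prime factor which divides neither $s_\pm$ nor the other $f_{i'}$. Therefore no exponent of $c_q$ is negative. We conclude that the products of monomials in the $f_i$ with the $b_q$ form bases of the spaces $\Cov(\lambda,2j)$. The claim follows from \eqref{eq:PW} and Proposition \ref{prop:AH}.
\end{proof}

For the other groups we do not need formulas for $u$ and $v$. It is enough to know that they are linearly independent on sufficiently large sets.

\begin{lem}\label{lem:key}
Let $G$ be of fundamental type.
\begin{enumerate}
\item Up to nonzero constants, $u\cdot u=f_1$, and $v\cdot v$ is a monomial in $f_2,\dots,f_r$.
\item None of the primes $f_i$ divides all coefficients of $w$.
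\end{enumerate}
\end{lem}

\begin{proof}
(1) The weights of $u\cdot u$ and $v\cdot v$ are $2\theta$ and $2\theta'$. By Lemma \ref{lem:table}\,(2), it suffices to show that neither function vanishes identically. The long roots $\gamma$ and $\theta-\gamma$ are the simple roots of a subsystem $A_2$ with highest root $\theta$. The restrictions of $u$ and $v$ to the corresponding subgroup $\SL(3,\C)$ are the covariants $u$ and $v_+$ of the preceding proof. Hence $u\cdot u\neq0$ and $v\neq0$.

Suppose that $v\cdot v=0$. At a generic point, $v$ is then an isotropic vector in the nondegenerate plane $u^\perp$, and so it is an eigenvector of $u\times(\,\cdot\,)$. Thus $w=s\,v$ with a rational function $s$, and $s^2=-u\cdot u$ by \eqref{eq:vector}. A rational function with regular square is regular. So $s$ is a nonzero element of $\Cov(\theta,0)$, which contradicts Lemma \ref{lem:table}\,(1).

(2) If $f_1$ divided $w$, then $f_1^2$ would divide $w\cdot w=(u\cdot u)(v\cdot v)$. This is excluded by (1). Suppose that $f_i$ divides $w$ for some $i\geq2$. As $f_i$ does not divide $u\cdot u$, the last identity in \eqref{eq:vector} shows that $f_i$ divides $v$. Then $v/f_i$ is a nonzero element of $\Cov(\theta'-\mu_i,2)$. By Lemma \ref{lem:table}\,(3) and \eqref{eq:PW}, the $7$-dimensional representation of $\Spin(7)$ or $G_2$ would contain the $H$-module $P_2$. But its restriction to $H$ is $2P_1\oplus3P_0$.
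\end{proof}

\begin{proof}[Proof of \eqref{item:fund} in Theorem \ref{thm:spectrum}]
By \eqref{eq:PW} and Proposition \ref{prop:AH}, it suffices to show that the covariants
\begin{equation}\label{eq:basis}
f_1^{m_1}\cdots f_r^{m_r}\;u^p\,v^q\,w^\varepsilon,\qquad m_i,p,q\in\N_0,\quad \varepsilon\in\{0,1\},
\end{equation}
of weight $\lambda$ and order $2j$ form a basis of $\Cov(\lambda,2j)$.

At a point where $f_1\cdots f_r\neq0$, the vectors $u,v,w$ are orthogonal and non-isotropic by Lemma \ref{lem:key}\,(1). After a linear change of the variables $X,Y$, they are nonzero multiples of $X^2+Y^2$, $X^2-Y^2$ and $XY$. Hence the $2j+1$ forms $u^pv^qw^\varepsilon$ with $p+q+\varepsilon=j$ are a basis of $P_{2j}$: those with $\varepsilon=0$ span the monomials with even exponents, and the others span those with odd exponents. In particular, the covariants \eqref{eq:basis} are linearly independent.

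Let $0\neq F\in\Cov(\lambda,2j)$ and expand $F=\sum c_{pq\varepsilon}\,u^pv^qw^\varepsilon$ in this basis. By Lemma \ref{lem:ufd}\,(1), each nonzero coefficient is a multiple of a Laurent monomial, and
\[
\lambda\in(p+\varepsilon)\theta+(q+\varepsilon)\theta'+\Z\Lambda .
\]
By Lemma \ref{lem:table}\,(1) and (2), this condition determines $p+\varepsilon$ and $q+\varepsilon$ modulo $2$. Their sum is $j+\varepsilon$, so it determines $\varepsilon$. Therefore
\[
F=w^\varepsilon\sum_{p+q=j-\varepsilon}c_{p}\,u^pv^q
\]
for a single value of $\varepsilon$.

Suppose that $f_i$ occurs with a negative exponent in some $c_p$, and let $-m$ be the smallest such exponent. We multiply $F$ by $f_i^m$ and by a large power of the other primes $f_{i'}$. This gives regular functions $c_p'$, not all divisible by $f_i$, with
\begin{equation}\label{eq:relation}
w^\varepsilon\sum c'_p\,u^pv^q\equiv0\pmod{f_i}.
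\end{equation}
We read \eqref{eq:relation} in $\mathbb F[X,Y]$, where $\mathbb F$ is an algebraic closure of the field of fractions of the domain $\C[G_\C]/(f_i)$. There $w=u\times v\neq0$ by Lemma \ref{lem:key}\,(2), so $u$ and $v$ are linearly independent over $\mathbb F$. A nonzero homogeneous polynomial in $u$ and $v$ is a nonzero constant times a product of nontrivial linear combinations of $u$ and $v$. It is therefore nonzero in $\mathbb F[X,Y]$. This contradicts \eqref{eq:relation}. So all exponents are nonnegative, and $F$ is a linear combination of the covariants \eqref{eq:basis}.
\end{proof}

\subsection{The exceptional groups and the first eigenvalue}
For $F_4$, $E_6$, $E_7$, $E_8$ the result takes a uniform shape. Put $d=1,2,4,8$ respectively, so that $n=3d+4$. Let $\mu_3,\mu_4$ be the last two generators in Table \ref{table:weights}.

\begin{cor}\label{cor:exceptional}
For these four groups, the representations in $L^2(G/K)$ are exactly those with highest weights $\lambda=n_1\theta+n_2\theta'+n_3\mu_3+n_4\mu_4$, where $n_i\in\N_0$. They satisfy
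\begin{align*}
\tfrac12c(\lambda)={}&2n_1^2+6n_2^2+12n_3^2+4n_4^2\\
&+6n_1n_2+8n_1n_3+4n_1n_4+16n_2n_3+8n_2n_4+12n_3n_4\\
&+(10+6d)n_1+(18+12d)n_2+(24+18d)n_3+(12+10d)n_4 .
\end{align*}
The number $\dim\Hom_L(V_\lambda,P_{2j})$ depends neither on $G$ nor on $n_3,n_4$. It is the coefficient of $t_1^{n_1}t_2^{n_2}\zeta^j$ in
\[
\frac{1+t_1t_2\zeta}{(1-t_1\zeta)(1-t_2\zeta)(1-t_1^2)(1-t_2^2)} .
\]
\end{cor}

\begin{proof}
The generating function restates Theorem \ref{thm:spectrum}\,\eqref{item:fund}, because $\mu_1=2\theta$ and $\mu_2=2\theta'$. The formula for $c(\lambda)$ is read off from the inverse Cartan matrices.
\end{proof}

Some values are listed in the appendix. For $G_2$ one inserts
\[
\tfrac12c(n_1\omega_1+n_2\omega_2)=\tfrac23n_1^2+2n_1n_2+2n_2^2+\tfrac{10}3n_1+6n_2
\]
into Theorem \ref{thm:spectrum}.

\begin{rem}
The generating function in Corollary \ref{cor:exceptional} is that of the branching from $\SU(3)$ to $\SO(3)$, and \eqref{eq:basis} has the shape of the basis found for that problem by Bargmann and Moshinsky \cite{BM}. For an arbitrary symmetric pair, Kostant \cite{Kostant} describes branching multiplicities as dimensions of joint kernels. We have not used his theorem.
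\end{rem}

\begin{cor}\label{cor:first}
All pairs $(\lambda,k)$ in Theorem \ref{thm:spectrum} satisfy $c(\lambda)-k(k+2)\geq2nk$. If $G\neq\Sp(n+1)$, the first positive eigenvalue is
\[
\eta_1=\min\bigl\{2\alpha\delta\cdot c_{\min},\ 8n\alpha\delta+8\delta^2\bigr\},
\]
where $2\alpha\delta\cdot c_{\min}$ is the first basic eigenvalue and
\[
\begin{array}{c|ccccccc}
G&\SU(n+2)&\Spin(n+4)&G_2&F_4&E_6&E_7&E_8\\\hline
c_{\min}&4n+8&\min\{8n,4n+16\}&56/3&52&72&112&192
\end{array}
\]
\end{cor}

\begin{proof}
The weight $\nu=\frac k2\theta$ has $c(\nu)=k(k+2)+2nk$. In all cases $\lambda-\nu$ is a nonnegative combination of simple roots, so $c(\lambda)-c(\nu)=2(\lambda-\nu,\lambda+\nu+2\rho)\geq0$. Hence the smallest eigenvalue with $k\geq2$ is $\eta(\theta,2)$. The smallest positive one with $k=0$ comes from a generator $\mu_i$.
\end{proof}

\begin{rem}\label{rem:more}
Theorem \ref{thm:spectrum} describes $L^2(G/K)$ as a $G\times H$-module, so it gives more.
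\begin{enumerate}
\item The functions on the twistor space $G/(K\cdot\U(1))$ are those of $H$-weight zero. Its spectrum, for every metric of its canonical variation over $G/L$, consists of the numbers $\eta(\lambda,k)$ with $k$ even. Each parameter tuple now has multiplicity $\dim V_\lambda$. This includes the K\"ahler-Einstein and the nearly K\"ahler metric.
\item Replace $\frac1yg|_\h$ by any scalar product on $\h$, with orthonormal basis $Y_1,Y_2,Y_3$. Then the term $\delta^2k(k+2)$ in \eqref{eq:eta} is replaced by the $k+1$ eigenvalues of $-\sum Y_i^2$ on $P_k$, each with multiplicity $\dim V_\lambda$. For $G\neq\SU(N)$ the $K$-module $\p$ is irreducible, so this covers all $G$-invariant metrics on $G/K$. For the spheres this is due to \cite{BLP}.
\end{enumerate}
\end{rem}

\section{Spectral rigidity among all $3$-$(\alpha,\delta)$-Sasaki manifolds}

\begin{stand}
All manifolds in this section are compact and connected, and \emph{isospectral} refers to the Laplacian on functions. For positive structures we take $\alpha,\delta>0$. This is no restriction on the metric.
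\end{stand}

\begin{thm}\label{thm:rigidity}
Let $M$ be a positive homogeneous $3$-$(\alpha,\delta)$-Sasaki manifold.
\begin{enumerate}
\item\label{item:same} Every $3$-$(\alpha,\delta)$-Sasaki manifold $M'$ that is isospectral to $M$ is isometric to $M$. In particular, a homogeneous $3$-Sasaki manifold is determined by its spectrum among all $3$-Sasaki manifolds.
\item\label{item:generic} Suppose that $\delta/\alpha$ is not algebraic of degree at most three. If a positive $3$-$(\alpha',\delta')$-Sasaki manifold $M'$ is isospectral to $M$, then $(\alpha',\delta')=(\alpha,\delta)$, and $M'$ is isometric to $M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:qK}
Let $N$ and $N'$ be isospectral quaternionic K\"ahler manifolds of dimension at least $8$. If $N$ is locally symmetric, then so is $N'$. If $N$ is a Wolf space, then $N'$ is isometric to $N$.
\end{thm}

The LeBrun-Salamon conjecture \cite{LS} asserts that the Wolf spaces are the only compact quaternionic K\"ahler manifolds of positive scalar curvature. Theorem \ref{thm:qK} does not depend on it, and its first statement holds for either sign of the scalar curvature.

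\subsection{The curvature tensor and its invariants}
We use orthonormal frames and the sign convention in which the unit sphere has $R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$. Norms are sums over all indices. Two cubic invariants will occur:
\[
\hat R:=\sum R_{ijkl}R_{klpq}R_{pqij},\qquad \mathring R:=\sum R_{ikjl}R_{kplq}R_{piqj}.
\]
The curvature tensor of a quaternionic K\"ahler manifold $N^{4n}$ is the sum of two terms \cite{Salamon}. The first is a multiple of the curvature tensor of $\mathbb{HP}^n$, and the factor is determined by the scalar curvature. The second is a tensor $W$ in the space $\mathcal W$ of curvature tensors of hyperk\"ahler type. Elements of $\mathcal W$ are Ricci-flat. The group $\Sp(1)$ acts trivially on $\mathcal W$, and $\mathcal W\otimes\C=\operatorname{Sym}^4\C^{2n}$ as an $\Sp(n)$-module. For $n=1$, quaternionic K\"ahler means Einstein and half conformally flat, and the same statements hold.

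\begin{lem}\label{lem:cubic}
Every $\Sp(n)$-invariant linear form on $\mathcal W$ vanishes, and every invariant quadratic form is a multiple of $|W|^2$. Moreover, $\mathring W=\frac12\hat W$ for all $W\in\mathcal W$.
\end{lem}

\begin{proof}
By the first fundamental theorem of invariant theory, the invariants of $\operatorname{Sym}^4\C^{2n}$ are spanned by complete contractions with the symplectic form. A contraction of two indices of the same symmetric tensor vanishes. So there is no invariant of degree one and only one of degree two. There is also only one of degree three, because any two of the three factors must share exactly two indices. Hence $\mathring W$ and $\hat W$ are proportional, and it suffices to compare them for one tensor with $\hat W\neq0$.

Take a quaternionic line $\R^4\subset\R^{4n}$, and let $J_1,J_2,J_3$ be a quaternionic triple of complex structures on it that commutes with $\Sp(1)$. Put $W=\frac14\sum a_s\,J_s\otimes J_s$ with $a_1+a_2+a_3=0$. As $|J_s|^2=4$, we have $\hat W=\sum a_s^3$. The number $\mathring W$ is the trace of the third power of the operator $A\mapsto\frac14\sum a_sJ_sAJ_s^{-1}$ on $\operatorname{End}(\R^4)$. This operator has the eigenvalues $0,\frac12a_1,\frac12a_2,\frac12a_3$, each with multiplicity four. Thus $\mathring W=\frac12\sum a_s^3$.
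\end{proof}

Now let $M$ be any positive $3$-$(\alpha,\delta)$-Sasaki manifold. We recall the following facts from \cite{AD,ADS,BGM}.
\begin{itemize}
\item The Reeb vector fields span the vertical distribution $\mathcal V$ of a locally defined Riemannian submersion $\pi\colon M\to N$. Its fibres are totally geodesic and have constant curvature $\delta^2$. The base $N$ is quaternionic K\"ahler with scalar curvature $16n(n+2)\alpha\delta$, and its quaternionic structure is induced by the $\varphi_i$. We put $\mathcal H=\mathcal V^\perp$.
\item We have $g=\frac1{\alpha\delta}g_S|_{\mathcal H}+\frac1{\delta^2}g_S|_{\mathcal V}$ for a $3$-Sasaki metric $g_S$.
\item There is a metric connection $\nabla=\nabla^g+\frac12T$, called \emph{canonical}. Its torsion $T$ is a linear combination of $\sum\eta_i\wedge\Phi_i$ and $\eta_1\wedge\eta_2\wedge\eta_3$ whose coefficients depend only on $\alpha,\delta$. It satisfies
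\begin{equation}\label{eq:canonical}
\nabla_X\xi_i=2(\delta-2\alpha)\bigl(\eta_k(X)\xi_j-\eta_j(X)\xi_k\bigr),
\end{equation}
and the same equation holds with $\varphi$ in place of $\xi$.
\item With $x=2\alpha\delta$ and $y=\delta^2$, the trace of the Ricci tensor \cite[Prop.\,2.3.3]{AD} is
\begin{equation}\label{eq:scal}
\scal=8n(n+2)\,x+6y-3n\,x^2/y .
\end{equation}
\end{itemize}
By \eqref{eq:canonical}, $\nabla$ preserves an $\Sp(n)\Sp(1)$-structure on $\mathcal H\oplus\mathcal V$, where $\Sp(1)$ rotates the triples $(\xi_i)$ and $(\varphi_i)$ simultaneously. We call a tensor field \emph{universal} if it is given in adapted frames by a fixed $\Sp(n)\Sp(1)$-invariant tensor that depends only on $n,\alpha,\delta$. Universal tensor fields are $\nabla$-parallel. Since $T$ is universal, their Levi-Civita derivatives are universal again. We denote the pullback of the tensor $W$ of the local bases by $W$ as well. It is a globally defined horizontal tensor field on $M$.

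\begin{lem}\label{lem:curvature}
The Riemannian curvature tensor of $M$ is $R=R_0+W$, where $R_0$ is universal. The tensor $\nabla W$ is the pullback of the Levi-Civita derivative $\nabla^NW$ of the base.
\end{lem}

\begin{proof}
By the defining equation, O'Neill's integrability tensor of $\pi$ is determined by $\alpha\sum\Phi_i|_{\mathcal H}\otimes\xi_i$. So it is universal, and so is its Levi-Civita derivative. O'Neill's formulas \cite[9.28]{Besse} express $R-\pi^*R^N$ through these two tensors and the curvature of the fibres. This proves the first claim.

Let $X,Y$ be horizontal lifts of vector fields on $N$. The connection $\nabla$ preserves $\mathcal H$, and $T(X,Y)$ is vertical. So $\nabla_XY$ is the lift of the Levi-Civita derivative on $N$. Next, $[\xi_i,Y]$ is vertical and $\nabla_Y\xi_i=0$. So $\nabla_{\xi_i}Y$ is the horizontal part of $T(\xi_i,Y)$, which is a constant multiple of $\varphi_iY$. As $W$ is a pullback and is annihilated by $\mathfrak{sp}(1)$, we obtain $\nabla_{\xi_i}W=0$.
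\end{proof}

\subsection{The heat invariants}
On a compact Riemannian manifold of dimension $m$, the coefficients of the expansion $\tr e^{-t\Delta}\sim(4\pi t)^{-m/2}\sum a_it^i$ are spectral invariants. We abbreviate
\[
I_1=\sum\Ric_{ij}\Ric_{jk}\Ric_{ki},\quad I_2=\sum\Ric_{ij}\Ric_{kl}R_{ikjl},\quad I_3=\sum\Ric_{ij}R_{iklp}R_{jklp}.
\]
Then $a_0=\vol$, $a_1=\frac16\int\scal$, and by \cite{Sakai,Tanno}
\begin{align}
a_2&=\frac1{360}\int\bigl(5\scal^2-2|\Ric|^2+2|R|^2\bigr),\notag\\
a_3&=\frac1{720}\int\Bigl(-\tfrac19|\nabla^gR|^2+\tfrac8{21}\hat R-\tfrac{26}{63}|\nabla^g\Ric|^2-\tfrac{142}{63}|d\scal|^2+\tfrac59\scal^3\label{eq:sakai}\\
&\hspace{6em}+\tfrac23\scal\,(|R|^2-|\Ric|^2)-\tfrac47I_1+\tfrac{20}{63}I_2-\tfrac8{63}I_3\Bigr).\notag
\end{align}
We also need the integrated form of Lichnerowicz's identity \cite{Lichnerowicz}:
\begin{equation}\label{eq:lich}
\int|\nabla^gR|^2=\int\bigl(\hat R+4\mathring R+4|\nabla^g\Ric|^2-|d\scal|^2+4I_1-4I_2-2I_3\bigr).
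\end{equation}

\begin{prop}\label{prop:heat}
There are constants $c_1,c_2,c_3$, depending only on $n,\alpha,\delta$, such that every positive $3$-$(\alpha,\delta)$-Sasaki manifold of dimension $4n+3$ satisfies
\[
a_2=c_1\vol+\frac1{180}\int|W|^2,\qquad a_3=c_2\vol+\,c_3\int|W|^2+\frac1{45360}\int|\nabla W|^2 .
\]
Hence $\vol$, $\int|W|^2$ and $\int|\nabla W|^2$ are spectral invariants within this class. The same holds for quaternionic K\"ahler manifolds, with $\nabla=\nabla^g$ and with constants that depend only on the dimension and the scalar curvature.
\end{prop}

\begin{proof}
Since $W$ is Ricci-flat, $\Ric$ and $\nabla^g\Ric$ are universal. By Lemma \ref{lem:cubic} we have $|R|^2=|R_0|^2+|W|^2$, which gives the formula for $a_2$.

Write $f\equiv f'$ if $f-f'=c+c'|W|^2$ with constants that depend only on $n,\alpha,\delta$, and use the same notation for the integrals. We insert $R=R_0+W$. By Lemma \ref{lem:cubic}, every invariant polynomial of degree at most two in $W$ is $\equiv0$. This disposes of all terms in \eqref{eq:sakai} and \eqref{eq:lich} that contain $\Ric$ or $\scal$. It also shows that
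\[
\hat R\equiv\hat W,\qquad \mathring R\equiv\mathring W=\tfrac12\hat W .
\]
Next, $\nabla^gR=\nabla W+S$, where $S$ is a universal bilinear expression in $T$ and $R$. The element of $\Sp(n)\Sp(1)$ which is $-1$ on $\mathcal H$ and $+1$ on $\mathcal V$ fixes $T$ and $R$, and hence $S$. It changes the sign of $\nabla W$, because $\nabla W$ has five horizontal arguments by Lemma \ref{lem:curvature}. So $\nabla W$ and $S$ are orthogonal. As $|S|^2$ has degree two in $W$, we get
\[
|\nabla^gR|^2\equiv|\nabla W|^2 .
\]
Now \eqref{eq:lich} reads $\int|\nabla W|^2\equiv3\int\hat W$, and \eqref{eq:sakai} becomes
\[
720\,a_3\equiv\Bigl(-\frac19+\frac8{63}\Bigr)\int|\nabla W|^2=\frac1{63}\int|\nabla W|^2 .
\]
For quaternionic K\"ahler manifolds the argument is the same with $\mathcal V=0$ and $T=0$.
\end{proof}

The norm of $W$ will tell us which Wolf space we are looking at.

\begin{lem}\label{lem:wolf}
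Wolf spaces of the same dimension and scalar curvature that belong to different groups $G$ have different values of $|W|^2$.
\end{lem}

\begin{proof}
Give each Wolf space the metric induced by the negative Killing form. Its scalar curvature is then $2n$, so it suffices to compare $|R|^2$. Decompose $\kk\oplus\h$ into simple or one-dimensional ideals $\lie_i$. Let the Killing form of $\lie_i$ be $\kappa_i$ times the restriction of that of $\g$. For an orthonormal basis $Z_a$ of $\kk\oplus\h$, we have $R=\sum_a\ad(Z_a)|_\p\otimes\ad(Z_a)|_\p$. Therefore
\[
\sum\dim\lie_i\,(1-\kappa_i)=\scal=2n,\qquad |R|^2=\sum\dim\lie_i\,(1-\kappa_i)^2 .
\]
Put $\tau_i=(n+2)(1-\kappa_i)$. For a simple ideal, $(n+2)\kappa_i$ is its dual Coxeter number divided by its Dynkin index. So $\h$ has $\tau=n$ for every $G$, and we have to compare
\[
\sigma:=\sum_{\lie_i\subset\kk}\dim\lie_i\cdot\tau_i^2,\qquad\text{where}\qquad\sum_{\lie_i\subset\kk}\dim\lie_i\cdot\tau_i=n(2n+1).
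\]
If $\kk$ is simple, then $\sigma=n^2(2n+1)^2/\dim\kk$. This applies to $\Sp(n+1)$ and to the exceptional groups, where $\dim\kk=3,21,35,66,133$. For $\SU(n+2)$ we have $\tau=n+2$ on the centre and $\tau=2$ on $\mathfrak{su}(n)$. For $\Spin(n+4)$ with $n\geq3$ we have $\tau=n$ on $\mathfrak{sp}(1)$ and $\tau=4$ on $\mathfrak{so}(n)$. We obtain
\[
\begin{array}{c|cccccccc}
G&\Sp(n+1)&\SU(n+2)&\Spin(n+4)&G_2&F_4&E_6&E_7&E_8\\\hline
\sigma&2n^2+n&5n^2+4n&11n^2-8n&100/3&525&1260&4224&19152
\end{array}
\]
For fixed $n$ the classical values increase strictly from left to right. For $n=2,7,10,16,28$ the largest classical value is $28$, $483$, $1020$, $2688$, $8400$ respectively, and this is smaller than the exceptional one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qK}]
The two manifolds have the same dimension, volume and scalar curvature. By Proposition \ref{prop:heat}, $\nabla W=0$ on $N$ implies $\nabla W=0$ on $N'$. So $N'$ is locally symmetric, and the constant $|W|^2$ is the same on $N$ and $N'$. If $N$ is a Wolf space, then the universal cover of $N'$ is a Wolf space \cite{Wolf}. It is isometric to $N$ by Lemma \ref{lem:wolf}. The covering is trivial because the volumes agree.
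\end{proof}

\begin{proof}[Proof of \eqref{item:same} in Theorem \ref{thm:rigidity}]
Let $G/K$ be the universal cover of $M$. Its base $G/L$ is symmetric, so $\nabla W=0$ on $M$. By Proposition \ref{prop:heat}, $\nabla W=0$ on $M'$, and the constant $|W|^2$ is the same on $M$ and $M'$. By Lemma \ref{lem:curvature}, a local base of $M'$ is locally symmetric. It is thus locally isomorphic to a Wolf space, and this Wolf space is $G/L$ by Lemma \ref{lem:wolf}.

Hence there is a linear isometry between horizontal spaces of $M'$ and $G/K$ which preserves the quaternionic structures and the tensors $W$. After composing with an element of $\Sp(1)$, which does not change $W$, it also matches $\varphi_1,\varphi_2,\varphi_3$. We extend it by mapping Reeb vectors to Reeb vectors. The resulting isometry of tangent spaces preserves $T$ and $R$. So it preserves the torsion and the curvature of the canonical connections. These connections are complete, and their torsion and curvature are parallel. By \cite[Ch.\,VI, \S7]{KN}, the linear isometry extends to an affine isometry from the universal cover of $M'$ onto $G/K$. It preserves the $\xi_i$ and $\varphi_i$, by uniqueness of solutions of \eqref{eq:canonical} along curves.

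Thus $M'=\Gamma\backslash G/K$ for a finite group $\Gamma$ of automorphisms that acts freely. If $M=G/K$, then equality of the volumes forces $\Gamma$ to be trivial. If $M=\mathbb{RP}^{4n+3}$, then $\Gamma$ is a subgroup of order two of $\Sp(n+1)$ acting freely on the sphere, so $\Gamma=\{\pm1\}$.
\end{proof}

\begin{rem}
If $\scal\neq0$, it suffices to assume in \eqref{item:same} that the two manifolds have the same ratio $\delta/\alpha$. Indeed, $a_1/a_0$ then determines the scale by \eqref{eq:scal}. This applies to both Einstein families $\delta=\alpha$ and $\delta=(2n+3)\alpha$. For instance, the nearly parallel $G_2$-metric with $\delta=5\alpha$ on $W^{1,1}$ is determined by its spectrum among all such metrics arising from $7$-dimensional $3$-Sasaki manifolds.
\end{rem}

\subsection{Hearing the parameters}
Every positive $3$-$(\alpha',\delta')$-Sasaki manifold has an explicit infinite sequence of eigenvalues, compare \cite{NS}. We shall test it against the spectrum of $M$.

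\begin{lem}\label{lem:holomorphic}
Let $M'$ be a positive $3$-$(\alpha',\delta')$-Sasaki manifold of dimension $4n+3$, and put $x'=2\alpha'\delta'$, $y'=\delta'^2$. There is an integer $k_0>0$ such that $2nk\,x'+k(k+2)\,y'$ is an eigenvalue for all $k\in k_0\N$.
\end{lem}

\begin{proof}
Let $g_S$ be the underlying $3$-Sasaki metric, $\Delta_S$ its Laplacian, and $C=-\sum\xi_i^2$ the Casimir operator of its Reeb vector fields. Then $\Delta=\frac{x'}2(\Delta_S-C)+y'C$.

The cone over $(M',g_S)$ is hyperk\"ahler. With its first complex structure, it is the complement of the zero section in a negative orbifold line bundle over the twistor space \cite{BG}. Hence it carries a nonzero holomorphic function that is homogeneous of some degree $k_0>0$. Taking powers, we get such a function $f$ in every degree $k\in k_0\N$. It is harmonic on the cone, so $\Delta_Sf=k(k+4n+2)f$ on $M'$. It has weight $k$ under $\xi_1$, and it is annihilated by the complex combination of $\xi_2$ and $\xi_3$ of type $(0,1)$. So it is an extremal weight vector for $\mathfrak{sp}(1)$, and $Cf=k(k+2)f$.
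\end{proof}

\begin{proof}[Proof of \eqref{item:generic} in Theorem \ref{thm:rigidity}]
By assumption, no nonzero rational polynomial of degree at most three vanishes at $x/y=2\alpha/\delta$. In particular, $x$ and $y$ are linearly independent over $\Q$. By \eqref{eq:eta} and Corollary \ref{cor:first}, every eigenvalue of $M$ is a combination of $x$ and $y$ with nonnegative rational coefficients. Applying Lemma \ref{lem:holomorphic} to two values of $k$, we find
\[
x'=r_1x+r_2y,\qquad y'=s_1x+s_2y\qquad\text{with } r_i,s_i\in\Q .
\]
The two manifolds have the same scalar curvature. With $P=8n(n+2)$, formula \eqref{eq:scal} gives
\[
y'\,(Pxy+6y^2-3nx^2)=y\,(Px'y'+6y'^2-3nx'^2).
\]
This is a homogeneous cubic equation in $x,y$ with rational coefficients, so it holds identically. We compare coefficients.

The coefficient of $x^3$ gives $s_1=0$, and hence $s_2>0$. The coefficient of $x^2y$ then gives $s_2=r_1^2$. The eigenvalues in Lemma \ref{lem:holomorphic} have the $x$-coefficient $2nk\,r_1$, so $r_1>0$. The coefficient of $xy^2$ gives $r_2=Pr_1(r_1-1)/(6n)$. Finally, the coefficient of $y^3$ gives
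\[
6(1-r_1^2)=Pr_2-\frac{3n\,r_2^2}{r_1^2}=\frac{P^2}{12n}\,(r_1^2-1).
\]
Therefore $r_1=1$, $r_2=0$ and $s_2=1$. So $(x',y')=(x,y)$, which means $(\alpha',\delta')=(\alpha,\delta)$. Item \eqref{item:same} finishes the proof.
\end{proof}

\appendix
\section{Table of eigenvalues for $F_4$, $E_6$, $E_7$, $E_8$ and small $\lambda$}
We use the notation of Corollary \ref{cor:exceptional}, so $d=1,2,4,8$. Each row of Table \ref{table:eigenvalues} contributes the eigenvalue $2\alpha\delta\cdot h+\delta^2k(k+2)$ with multiplicity $(k+1)\dim V_\lambda$, where $h=c(\lambda)-k(k+2)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lclrrrr}
\toprule
 & & & \multicolumn{4}{c}{$\dim V_\lambda$}\\
$\lambda$ & $k$ & $h$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\midrule
$0$ & $0$ & $0$ & $1$ & $1$ & $1$ & $1$\\
$\theta$ & $2$ & $16+12d$ & $52$ & $78$ & $133$ & $248$\\
$\mu_4$ & $0$ & $32+20d$ & $324$ & $650$ & $1539$ & $3875$\\
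$\theta'$ & $2$ & $40+24d$ & $1274$ & $2925$ & $8645$ & $30380$\\
$2\theta$ & $0$ & $56+24d$ & $1053$ & $2430$ & $7371$ & $27000$\\
$2\theta$ & $4$ & $32+24d$ & $1053$ & $2430$ & $7371$ & $27000$\\
$\theta+\mu_4$ & $2$ & $56+32d$ & $10829$ & $34749$ & $152152$ & $779247$\\
$\mu_3$ & $0$ & $72+36d$ & $19448$ & $70070$ & $365750$ & $2450240$\\
$\theta+\theta'$ & $2$ & $76+36d$ & $29172$ & $105600$ & $573440$ & $4096000$\\
$\theta+\theta'$ & $4$ & $60+36d$ & $29172$ & $105600$ & $573440$ & $4096000$\\
\bottomrule
\end{tabular}
\medskip
\caption{Eigenvalues of the exceptional manifolds of dimensions $31$, $43$, $67$ and $115$.}
\label{table:eigenvalues}
\end{table}

\begin{thebibliography}{99}

\bibitem{ACH} I.~Agricola, L.~Cagliero, J.~Henkel, preprint (2026) on the spectra of Stiefel manifolds and of the classical $3$-$(\alpha,\delta)$-Sasaki manifolds, as reported in the introduction of \cite{AH}.

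\bibitem{AD} I.~Agricola, G.~Dileo, \emph{Generalizations of $3$-Sasakian manifolds and skew torsion}, Adv. Geom. 20 (2020), 331--374.

\bibitem{ADS} I.~Agricola, G.~Dileo, L.~Stecker, \emph{Homogeneous non-degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds and submersions over quaternionic K\"ahler spaces}, Ann. Global Anal. Geom. 60 (2021), 111--141.

\bibitem{AH} I.~Agricola, J.~Henkel, \emph{The Laplace-Beltrami spectrum on naturally reductive homogeneous spaces}, arXiv:2503.21416.

\bibitem{BM} V.~Bargmann, M.~Moshinsky, \emph{Group theory of harmonic oscillators II}, Nuclear Phys. 23 (1961), 177--199.

\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BLP} R.~G.~Bettiol, E.~A.~Lauret, P.~Piccione, \emph{The first eigenvalue of a homogeneous CROSS}, J. Geom. Anal. 32 (2022), Art.~76.

\bibitem{BG} C.~P.~Boyer, K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

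\bibitem{BGM} C.~P.~Boyer, K.~Galicki, B.~M.~Mann, \emph{The geometry and topology of $3$-Sasakian manifolds}, J. Reine Angew. Math. 455 (1994), 183--220.

\bibitem{Donnelly} H.~Donnelly, \emph{Symmetric Einstein spaces and spectral geometry}, Indiana Univ. Math. J. 24 (1974/75), 603--606.

\bibitem{Helgason} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of differential geometry I}, Interscience, 1963.

\bibitem{Kostant} B.~Kostant, \emph{A branching law for subgroups fixed by an involution and a noncompact analogue of the Borel-Weil theorem}, in: Noncommutative harmonic analysis, Progr. Math. 220, Birkh\"auser, 2004, 291--353.

\bibitem{Kraemer} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979), 129--153.

\bibitem{LR} E.~A.~Lauret, J.~S.~Rodr\'iguez, \emph{Spectrally distinguishing symmetric spaces I}, arXiv:2311.09719.

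\bibitem{LS} C.~LeBrun, S.~Salamon, \emph{Strong rigidity of positive quaternion-K\"ahler manifolds}, Invent. Math. 118 (1994), 109--132.

\bibitem{Lichnerowicz} A.~Lichnerowicz, \emph{G\'eom\'etrie des groupes de transformations}, Dunod, 1958.

\bibitem{NS} P.-A.~Nagy, U.~Semmelmann, \emph{Eigenvalue estimates on $3$-Sasaki manifolds}, preprint.

\bibitem{Popov} V.~L.~Popov, \emph{Picard groups of homogeneous spaces of linear algebraic groups and one-dimensional homogeneous vector bundles}, Math. USSR Izv. 8 (1974), 301--327.

\bibitem{Sakai} T.~Sakai, \emph{On eigen-values of Laplacian and curvature of Riemannian manifold}, T\^ohoku Math. J. 23 (1971), 589--603.

\bibitem{Salamon} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982), 143--171.

\bibitem{Tanno} S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. 25 (1973), 391--403.

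\bibitem{Wolf} J.~A.~Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. 14 (1965), 1033--1047.

\end{thebibliography}

\end{document}
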